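\documentclass[12pt,a4paper]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\tr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\ccr}{cr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Uniform resonance for loop homology]{Uniform resonance for loop homology of compact rank one symmetric spaces}
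\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the resonance theorem for every compact rank one symmetric space, every coefficient field, and every Reeb flow on the unit cotangent bundle. In dimension $n$, the degree of a loop homology class differs from its rescaled critical level by less than $4n^2+n$, whatever the metric or contact form. The proof applies to all closed simply connected manifolds whose cohomology ring has one generator, and to their finite quotients. It also shows that the finite bars of the action filtration have bounded length. In characteristic zero we prove a converse: no other closed simply connected manifold satisfies resonance with a constant independent of the metric.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\footnotesize\tableofcontents}

\section{Introduction}

This article concerns the relation between the degree of a homology class of the free loop space and the length needed to represent it. Let $M$ be a closed manifold of dimension $n$, let $\Lambda$ be its free loop space, and let $\K$ be a field. Given a Finsler metric, the \emph{critical level} $\Cr(X)$ of a nonzero homogeneous class $X\in H_*(\Lambda;\K)$ is the infimum of all $t>0$ such that $X$ is carried by the space $\Lambda^{<t}$ of loops shorter than $t$. For a nonzero cohomology class $x$, the level $\ccr(x)$ is the infimum of all $t>0$ such that $x$ is nonzero on $\Lambda^{<t}$.

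The same definitions apply to any fiberwise starshaped domain $V\subset T^*M$, that is, to any Reeb flow on the unit cotangent bundle. One replaces $H_*(\Lambda^{<t})$ by the filtered symplectic homology $SH^{<t}_*(V)$, with signs chosen so that $SH_*(V)\cong H_*(\Lambda;\K)$. One says that \emph{resonance} holds if $\deg(X)-\alpha\Cr(X)$ is bounded for some $\alpha>0$, called the \emph{global mean frequency}.

Hingston and Rademacher~\cite{HR} discovered resonance for Finsler metrics on $S^n$, $n>2$, over every field. Cieliebak, Oancea and Shelukhin~\cite{COS} passed to Reeb flows and to other compact rank one symmetric spaces (CROSS). They treat $\C P^d$ with $d\ge2$, $\mathbb HP^d$, and $\mathbb OP^2$ (where $d=2$) when the characteristic of $\K$ equals $d+1$, and $S^2$ when it differs from $2$. More recently, in work on closed geodesics that follows a strategy from~\cite{OAI}, Chen, Deng and Zhang~\cite{CDZ} obtained resonance over $\mathbb F_2$ for Riemannian metrics on all simply connected CROSS. In that setting they also bound the lifetime of the classes that vanish in $\Lambda$. All these statements allow the bound to depend on the metric, and none covers $\C P^2$ with rational coefficients.

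We remove these restrictions. Call a closed simply connected manifold \emph{$\K$-monogenic} if its cohomology ring is $\K[h]/h^{d+1}$ with $d\geq1$. We then put
$$
i=\deg(h),\qquad N=n+i-2,\qquad C=(2n+2)N+n<4n^2+n .
$$
A simply connected CROSS is $\K$-monogenic for every $\K$. Other examples are homotopy spheres and, in characteristic $\ne2$, the Wu manifold and the odd complex quadrics.

In~\S\ref{sec:sheaves} we describe the action filtration by sheaves, and in~\S\ref{sec:based} we construct $\alpha$ from based loops. In~\S\ref{sec:res} and~\S\ref{sec:quot} we prove our main results.

\medskip
{\bf Theorem A} {\sl (cf.~Theorems~\ref{thm:main} and~\ref{thm:quot}).
Let $\K$ be any field, and let $M$ be a CROSS or, more generally, a closed manifold whose universal cover is $\K$-monogenic. For every fiberwise starshaped domain $V\subset T^*M$ there exists $\alpha>0$ such that all nonzero homogeneous classes $X\in SH_*(V)$ and $x\in SH^*(V)$ satisfy
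$$
|\deg(X)-\alpha\Cr(X)|\le C\quad\text{and}\quad|\deg(x)-\alpha\ccr(x)|\le C .
$$}

{\bf Theorem B} {\sl (cf.~Theorems~\ref{thm:main} and~\ref{thm:quot}).
In the setting of Theorem A there exists $B=B(V,\K)$ such that, for all $j$ and all $t>0$, each class in $SH^{<t}_j(V)$ that vanishes in $SH_j(V)$ already vanishes in $SH_j^{<t+B}(V)$.}

\medskip
Note that $C$ is independent of $V$. In~\S\ref{sec:converse} we show that, in characteristic zero, this uniformity characterizes our class of manifolds.

\medskip
{\bf Theorem C} {\sl (cf.~Theorem~\ref{thm:converse}).
Let $M$ be closed and simply connected, and let $\K$ have characteristic $0$. Resonance holds for all Riemannian metrics on $M$, with a bound independent of the metric, if and only if $M$ is $\K$-monogenic.}

\medskip
In~\S\ref{sec:density} we deduce the density theorem of~\cite{HR,COS} over every field, with a larger constant for nondegenerate flows. The appendix compares our sheaves with symplectic homology, using a theorem of Kuo, Shende and Zhang~\cite{KSZ}. That comparison is not needed for Finsler metrics.

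The best constant in Theorem A is at least $n$, as the class of the constant loops shows, and we do not determine it. We also do not prove the converse in positive characteristic, or for bounds that may depend on the metric.

{\bf Origin of the ideas. }
Playing a homological against a cohomological estimate is the method of~\cite{HR}. Our version is modelled on the duality argument of Entov and Polterovich~\cite{EP}, and on the bound for bar lengths of Kislev and Shelukhin~\cite{KiS}. The route from based loops to free loops is the one taken in~\cite{CDZ}; compare also~\cite{GV}. Two points are new. First, for based loops there is an operation that does the work of string point invertibility in~\cite{COS} over every field (Lemma~\ref{lem:lower}). Second, the time $t$ map of the flow acts on sheaves by an equivalence, so the decisive identity can be checked at time zero, where the contact form plays no role (Proposition~\ref{prop:key}).

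\section{Sheaves associated to Reeb flows}\label{sec:sheaves}

Until the end of~\S\ref{sec:res}, the manifold $M$ is $\K$-monogenic and oriented.

{\bf Conventions. }
We write $\D(Y)$ for the derived $\infty$-category of sheaves of $\K$-vector spaces on $Y$. All functors are derived, and $\Hom$ denotes homotopy classes of morphisms. Degrees are homological, $H_j=H^{-j}$, so that truncation gives triangles $\tau_{\ge m}X\to X\to\tau_{<m}X$. The stalk of $X$ at $q$ is $X|_q$. A \emph{local system} is a complex with locally constant homology sheaves. It is \emph{finite} if its stalks have finite dimensional total homology. A \emph{kernel} is an object $\cX\in\D(M\times M)$, and its \emph{slice} $\cX_p\in \D(M)$ is the restriction to $M\times\{p\}$. The diagonal is denoted by $\Delta$.

{\bf Quantization. }
Write $V=\{H\le1\}$ with $H$ positively homogeneous of degree one. The Hamiltonian flow $\ph_t$ of $H$ restricts to the Reeb flow on $\partial V$. Its periods, together with $0$, form a closed nowhere dense set called the \emph{spectrum}. We use the following results.

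\begin{itemize}
\item[(Q1)] \cite[Theorem~3.7]{GKS} There is a unique locally bounded complex on $M\times M\times\R$ whose restrictions $K_t$ to $M\times M\times\{t\}$ satisfy $K_0=\K_\Delta$ and whose microsupport, away from the zero section, is $\{(\ph_t(\zeta),-\zeta,t,-H(\zeta))\}$. Moreover $K_s\circ K_t\cong K_{s+t}$.
\end{itemize}
Left composition with $K_t$ is thus an autoequivalence of $\D(M)$ and of $\D(M\times M)$ that commutes with taking slices. We denote it again by $\ph_t$.
\begin{itemize}
\item[(Q2)] \cite[\S4]{GKS}, \cite[\S3]{Kuo} There are functorial continuation maps $K_s\to K_t$ for $s\le t$, compatible with composition. They induce isomorphisms on local systems.
\item[(Q3)] \cite[Theorem~1.2]{Kuo} The functor $L=\colim_{t\to\infty}\ph_t$ on $\D(M)$ is left adjoint to the inclusion of local systems. In particular it is independent of $V$ and inverts the continuation maps.
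\end{itemize}
We apply $L$ to kernels by the same formula, so that $(L\cX)_p=L(\cX_p)$. A morphism $f$ is an \emph{$L$-equivalence} if $Lf$ is an isomorphism.

Define
$$
\cF=\K_\Delta[-n],\qquad \cF^t=\ph_t\cF,\qquad \cU=L\cF,\qquad \Tr\cX=\Gamma(M;\Delta^*\cX)[n],
$$
and set $S^t_j=H_j\Tr\cF^t$ and $S_j=H_j\Tr\cU$. Since $M$ is compact, $S_j=\colim_tS_j^t$.

\begin{proposition}\label{prop:comparison}
The following isomorphisms respect the maps that increase $t>0$.

(a) If $V$ is the unit codisk bundle of a Finsler metric, then $S^t_*\cong H_*(\Lambda^{<t})$. For any $V$, the kernel $\cU$ is the local system of fiberwise chains of the path fibration over $M\times M$.

(b) For any $V$ and any $t$ outside the spectrum,
$$
S^t_j\cong\Hom(\cF[j-n],\cF^t)\cong SH_j^{<t}(V).
$$
\end{proposition}

\begin{proof}
(a) This is the computation behind~\cite[Theorem~E]{Zh}. For small $\delta>0$, the kernel $K_\delta[-n]$ is the constant sheaf on the open set $\{(q,p)\mid\mathrm{dist}(p,q)<\delta\}$, and continuation maps come from open inclusions, as in~\cite[Example~3.11]{GKS}. Write $t=r\delta$. By base change and Poincar\'e duality, $\Tr\cF^t$ is the chain complex of the manifold of cyclic $r$-tuples of points at consecutive distances $<\delta$. This manifold is homotopy equivalent to $\Lambda^{<t}$: join consecutive points by short geodesics, and conversely cut a loop into $r$ arcs of equal length. The same computation with paths identifies $\cU$, which by (Q3) does not depend on $V$.

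(b) If $t$ is not a period, the diagonal is noncharacteristic for $K_t$ by (Q1). Hence the natural map $\Delta^*K_t[-n]\to\Delta^!K_t$ is an isomorphism~\cite[Proposition~5.4.13]{KS}. This gives the first isomorphism. The second is proved in Appendix~\ref{app}.
\end{proof}

From now on we work with $S^t_*$. To pass from stalks to $\Tr$ we use the following standard fact.

\begin{lemma}\label{lem:ghost}
Let $\cX^0\to\cX^1\to\dots\to\cX^{n+1}$ be morphisms of kernels, each of which vanishes on $H_e$ of all stalks for $j-n\le e\le j$. Then their composition vanishes on $H_j\Tr$.
\end{lemma}

\begin{proof}
Filter $H_j\Tr\cX$ by the images of $H_j\Tr\tau_{\ge e}\cX$. Since $M$ has cohomological dimension $n$, this image is everything for $e=j-n$ and is zero for $e=j+1$. A morphism that vanishes on the $e$-th homology sheaf maps step $e$ into step $e+1$.
\end{proof}

{\bf Removing low degrees. }
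For a sheaf or kernel $X$ and an integer $m$, put
$$
X\tr m=\fib(X\to\tau_{<m}LX),\qquad X\tr\infty=\fib(X\to LX).
$$
These are functors of $X$. They commute with taking slices and, by (Q2), with $\ph_t$. We have $L(X\tr m)=\tau_{\ge m}LX$ and $L(X\tr\infty)=0$, as well as
$$
X[j]\tr m=X\tr{m-j}[j],\qquad X\tr{m'}\tr m=X\tr m\quad\text{for }m\ge m'.
$$

Let $F_p=\K_{\{p\}}[-n]$ and $U_p=LF_p$ be the slices of $\cF$ and $\cU$. For $X\in\D(M)$ we have
\begin{equation}\label{eq:dual}
\Hom(X,F_p[m])=H_{m-n}(X|_p)^\vee .
\end{equation}
There is also the natural map from stalk to costalk,
\begin{equation}\label{eq:costalk}
H_j(X|_p)\to\Hom(F_p[j],X),
\end{equation}
which is bijective for local systems. Thus $U_p$ is the free module of rank one over the chains on the based loop space $\Omega$. Its graded endomorphism ring $\bigoplus_j\Hom(U_p[j],U_p)$ is the Pontryagin ring $H_*\Omega$, up to reversing the order of products.

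\section{Based loops and the global mean frequency}\label{sec:based}

Fix $p\in M$ and write $F=F_p$, $U=U_p$. The Eilenberg--Moore spectral sequence for $H_*\Omega$ starts from the algebra $\mathrm{Ext}_{\K[h]/h^{d+1}}(\K,\K)$. For $d\ge2$ this is $\K[u,y]/u^2$, and for $d=1$ it is $\K[u]$, in which case we set $y=u^2$. In both cases
$$
\deg(u)=i-1,\qquad\deg(y)=N.
$$
The generators survive for degree reasons. Hence $H_*\Omega$ has the basis $y^k$, $y^ku$ with $k\ge0$, and has dimension at most one in each degree.

Call $m>0$ a \emph{period of $U$} if $\tau_{\ge m}U\cong U[m]$ and $H_{m-n+1}\Omega\ne0$. Each positive multiple $m=lN$ is a period of $U$: the isomorphism is given by $y^l$, and $y^{l-1}u$ has degree $m-n+1$. For $d=1$, the number $n-1$ is a period of $U$ as well.

\begin{lemma}[Duality]\label{lem:duality}
Let $X\in\D(M)$ satisfy $LX\cong U$, and let $m$ be a period of $U$. Put $E=\tau_{<m}LX$, and let $b:E[-1]\to X\tr m$ be the connecting morphism.

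(a) Every $g:X\tr m\to F[m]$ with $gb\ne0$ is an $L$-equivalence.

(b) Such a $g$ exists if $H_{m-n+1}(X|_p)\to H_{m-n+1}(LX|_p)$ is zero.
\end{lemma}

\begin{proof}
(a) By Poincar\'e duality, $\Gamma(M;-)$ is dual to the complex of morphisms into the local system $\K_M[n]$. So it inverts the $L$-equivalence $F\to U$. As $M$ is simply connected, $E$ is a finite iterated extension of shifts of $\K_M$. Therefore
$$
\Hom(E[-1],F[m])\to\Hom(E[-1],U[m])
$$
is bijective, and $gb\ne0$ implies $Lg\ne0$. But $Lg$ is an endomorphism of $U[m]$, and these form the field $H_0\Omega=\K$.

(b) The hypothesis says that $b$ is injective on the nonzero group $H_{m-n}(E[-1]|_p)$. Now apply~\eqref{eq:dual}.
\end{proof}

For $t\ge0$, let $\nu(t)=\nu_p(t)$ be the largest $k$ for which there is a morphism
$$
f:F[kN]\to\ph_tF\qquad\text{with }Lf\neq0 .
$$
In other words, $y^k$ is realized at time $t$. The continuation map shows that $\nu(t)\ge0$ and that $\nu$ is nondecreasing. Since $\ph_tF$ is a bounded complex, $\nu(t)$ is finite.

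We will repeatedly use that a morphism $F[j]\to X$ lifts to $X\tr m$ whenever $m\le j$, because $F[j]\tr m=F[j]$.

\begin{lemma}[Removing the factor $u$]\label{lem:lower}
If $f:F[kN+i-1]\to\ph_tF$ satisfies $Lf\ne0$, then $\nu(t)\ge k$.
\end{lemma}

\begin{proof}
Suppose first that $d=1$, so that $i=n$. Since $H_0(F|_p)=0$, Lemma~\ref{lem:duality} gives an $L$-equivalence $g:F\tr{n-1}\to F[n-1]$. Lift $f$ to $\ph_tF\tr{n-1}$ and compose with $\ph_tg$. This realizes $y^k$ at time $t$.

Now let $d\ge2$. Define a local system $E$ by the triangle
$$
\K_M[i-1]\xrightarrow{\ \iota\ }E\xrightarrow{\ \pi\ }\K_M\xrightarrow{\ h\ }\K_M[i],
$$
and tensor this triangle with a sheaf $Y$. For $Y=F$ and $Y=U$ we have $\Hom(Y,Y[i])=0$. The same holds for $Y=\ph_tF$, because $\ph_t$ is an equivalence. In these three cases we may therefore choose a section $s$ of $\pi$ and a retraction $r$ of $\iota$. For $Y=U$ they are unique and satisfy $s\pi+\iota r=\mathrm{id}$, since $\Hom(U,U[i-1])=0$.

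For a morphism $z$ between shifts of these objects put
$$
\partial z=r\circ(z\otimes E)\circ s .
$$
The triangle shows that $L(Y\otimes E)=LY\otimes E$. By the uniqueness of $s$ and $r$ for $U$, we get $L(\partial f)=\partial(Lf)$. As $\partial f$ is a morphism $F[kN+i-1]\to\ph_tF[i-1]$, it remains to prove $\partial(y^ku)\ne0$.

Inserting $s\pi+\iota r=\mathrm{id}$ between two factors shows that $\partial$ satisfies the Leibniz rule on $H_*\Omega$, up to signs. Moreover $\partial y\in H_{n-1}\Omega=0$, since $i-1<n-1<N$. So it suffices to prove $\partial u\ne0$.

Assume $\partial u=0$, so that $(u\otimes E)s=su$. Let $\epsilon:U\to\tau_{<1}U=\K_M$ be the augmentation, and put $\sigma=(\epsilon\otimes E)s:U\to E$. Then $\pi\sigma=\epsilon$ and $\sigma u=(\epsilon u\otimes E)s=0$. Hence $\sigma$ vanishes on the homology sheaf of degree $i-1$. This is the lowest degree of $\tau_{\ge1}U$ and the highest degree of $E$, so $\sigma$ vanishes on $\tau_{\ge1}U$. It thus descends to a section of $\pi:E\to\K_M$, contradicting $h\ne0$.
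\end{proof}

The map~\eqref{eq:costalk} and Lemma~\ref{lem:lower} show that $H_*(\ph_tF|_p)\to H_*\Omega$ vanishes in degree $(\nu(t)+1)N+i-1=(\nu(t)+2)N-n+1$. By Lemma~\ref{lem:duality} there is thus an $L$-equivalence
\begin{equation}\label{eq:g}
g_t:\ph_tF\tr{lN}\to F[lN],\qquad l=\nu(t)+2 .
\end{equation}

\begin{proposition}\label{prop:alpha}
There exists $\alpha>0$ such that, for all $p\in M$ and $t\ge0$,
$$
N\nu_p(t)\le\alpha t\le N\nu_p(t)+2N .
$$
\end{proposition}

\begin{proof}
We claim that
\begin{equation}\label{eq:quasi}
\nu(s)+\nu(t)\le\nu(s+t)\le\nu(s)+\nu(t)+2 .
\end{equation}
If $f$ and $f'$ realize $y^k$ at time $t$ and $y^{k'}$ at time $s$, then $(\ph_tf')[kN]$ and $f$, suitably shifted, compose to a morphism $F[(k+k')N]\to\ph_{s+t}F$ realizing $y^{k+k'}$. This proves the first inequality. For the second, put $k=\nu(s+t)$ and $l=\nu(s)+2$. We may assume $k\ge l$. Lift a morphism realizing $y^k$ at time $s+t$, and form the composition
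$$
F[kN]\to\ph_t\ph_sF\tr{lN}\xrightarrow{\ \ph_tg_s\ }\ph_tF[lN].
$$
It remains nonzero under $L$, so $\nu(t)\ge k-l$.

By~\eqref{eq:quasi} and Fekete's lemma, the limit $\alpha_p=\lim_{t\to\infty}N\nu_p(t)/t$ exists and satisfies the stated inequalities. Stalks commute with colimits, so by~\eqref{eq:costalk} the class $y$ is realized at some time. Hence $\alpha_p>0$. For the same reason, given $p,q\in M$, there are $L$-equivalences $F_p\to\ph_aF_q$ and $F_q\to\ph_aF_p$ for large $a$. Composing with them gives $\nu_p(t+2a)\ge\nu_q(t)$, so $\alpha_p$ is independent of $p$.
\end{proof}

\section{Resonance theorem}\label{sec:res}

{\bf A degree lowering morphism. }
The following morphism depends only on $M$ and $\K$. It plays the part of the cohomological Uebele class of~\cite{COS}.

\begin{lemma}\label{lem:theta}
There is an $L$-equivalence of kernels $\theta:\cF\tr N\to\cF[N]$.
\end{lemma}

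\begin{proof}
Put $\cE=\tau_{<N}\cU$. The complex $\Delta^*\cE$ has two nonzero homology sheaves, constant of rank one, in degrees $0$ and $i-1$. The constant loops define a morphism $\K_M\to\Delta^*\cE$ that is an isomorphism in degree $0$. Passing to its cone gives a morphism $\Delta^*\cE\to\K_M[i-1]$ that is an isomorphism in degree $i-1$. By adjunction we obtain
$$
\cE[-1]\to\K_\Delta[i-2]=\cF[N].
$$
The obstruction to extending this over $\cF\tr N$ lies in
$$
\Hom(\cF[-1],\cF[N])=H^{N+1}(M)=0 .
$$
Each slice of an extension $\theta$ is an $L$-equivalence by Lemma~\ref{lem:duality}(a).
\end{proof}

Applying $\ph_t$ and $\tr m$ to $\theta$ and iterating, we obtain $L$-equivalences
$$
\theta^r:\cF^t\tr m\to\cF^t\tr{m-rN}[rN],\qquad rN\le m\le\infty .
$$

\begin{proposition}\label{prop:key}
Let $t\ge0$ and $\alpha t+2N\le m\le\infty$. Then
$$
\theta^2:\cF^t\tr m\to\cF^t\tr{m-2N}[2N]
$$
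vanishes on $H_e$ of every stalk if $e\ge m-1$ or $e<\alpha t-n$.
\end{proposition}

\begin{proof}
We work in the slice at $p$. Put $k=\nu_p(t)$ and $l=k+2$, so that $\alpha t\le lN\le m$ by Proposition~\ref{prop:alpha}. Let $f:F[kN]\to\ph_tF$ realize $y^k$. Consider the two compositions
\begin{gather*}
\ph_tF\tr{lN}\xrightarrow{\ g_t\ }F[lN]\xrightarrow{\ f[2N]\ }\ph_tF[2N],\\
\ph_tF\tr{lN}\longrightarrow\ph_tF\tr{2N}\xrightarrow{\ \theta^2\ }\ph_tF[2N].
\end{gather*}
Both remain nonzero under $L$. Since $\ph_t$ is an equivalence, \eqref{eq:dual} identifies the space containing them with
$$
\Hom(F\tr{lN},F[2N])=H_{2N-n}(F\tr{lN}|_p)^\vee=(H_{2N-n+1}\Omega)^\vee .
$$
The last equality holds because $F|_p$ lives in degree $-n$ and $0<2N-n+1<lN$. This space is a line, dual to the span of $yu$. Hence the two compositions are proportional.

Now apply the functor $\tr m$. We find that the slice of $\theta^2$ in the statement factors through $F\tr{m-lN}[lN]$. The stalks of this sheaf are extensions of those of $F[lN]$ and $(\tau_{<m-lN}U)[lN-1]$. So their homology lies in degrees $lN-n\le e\le m-2$.
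\end{proof}

Put $m_0=(2n+2)N=C-n$ and $\Theta=\theta^{2n+2}$.

\begin{corollary}\label{cor:key}
(a) If $\alpha t+m_0\le m<\infty$, then $\Theta$ vanishes on $H_{m+n}\Tr\cF^t\tr m$.

(b) If $j<\alpha t-n$, then $\Theta$ vanishes on $H_j\Tr\cF^t\tr\infty$.
\end{corollary}

\begin{proof}
Write $\Theta$ as the composition of $n+1$ shifted copies of $\theta^2$, with sources $\cX^r=\cF^t\tr{m-2rN}[2rN]$ for $0\le r\le n$. In case (a) we have $m-2rN\ge\alpha t+2N$, so by Proposition~\ref{prop:key} each copy vanishes on stalk homology of degree $e\ge m-1$. In case (b), where $m=\infty$, each copy vanishes in degrees $e<\alpha t-n$. Both claims follow from Lemma~\ref{lem:ghost}.
\end{proof}

{\bf Critical levels and bars. }
We can now prove Theorems A and B for simply connected manifolds.

\begin{theorem}\label{thm:main}
Let $M$ be $\K$-monogenic and $V\subset T^*M$ fiberwise starshaped.

(a) The map $S^t_j\to S_j$ is zero if $j\ge\alpha t+C$, and surjective if $j\le\alpha t-C$.

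(b) There exists $B$ such that $\ker(S^t_j\to S_j)$ maps to zero in $S_j^{t+B}$ for all $j$ and all $t>0$.
\end{theorem}

By (a), a nonzero homology or cohomology class of degree $j$ has its critical level between $(j-C)/\alpha$ and $(j+C)/\alpha$. This is the assertion of Theorem A.

\begin{proof}
(a) Let $j\ge\alpha t+C$ and put $m=j-n$. Since $H_j\Tr\tau_{<m}\cU=0$, each $z\in S^t_j$ lifts to a class $\tilde z\in H_j\Tr\cF^t\tr m$. By Corollary~\ref{cor:key}(a) we have $\Theta\tilde z=0$. As $\Theta$ is an $L$-equivalence, $\tilde z$ maps to zero in $H_j\Tr\tau_{\ge m}\cU$. Hence $z$ maps to zero in $S_j$.

Now let $j\le\alpha t-C$. The morphism $\Theta$ induces a map of triangles
$$
\begin{array}{ccccc}
\cF^t\tr\infty&\longrightarrow&\cF^t\tr{m_0}&\longrightarrow&\tau_{\ge m_0}\cU\\
\downarrow&&\downarrow&&\downarrow\\
\cF^t\tr\infty[m_0]&\longrightarrow&\cF^t[m_0]&\longrightarrow&\cU[m_0]
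\end{array}
$$
whose right vertical arrow is an isomorphism. Apply $\Tr$. The boundary of any $X\in S_j$ in the lower row is then the image under $\Theta$ of a class in $H_{j+m_0-1}\Tr\cF^t\tr\infty$. Since $j+m_0-1<\alpha t-n$, this boundary vanishes by Corollary~\ref{cor:key}(b). So $X$ comes from $S^t_j$.

(b) We first invert $\Theta$ at a finite time. The map
\begin{equation}\label{eq:colim}
\colim_a\Hom(\cX,\cF^a)\to\Hom(\cX,\cU)
\end{equation}
is bijective for every shift $\cX$ of $\cF$, by Proposition~\ref{prop:comparison}(b). It is bijective for finite local systems because $M\times M$ is compact. By the five lemma it is also bijective for $\cX=\cF\tr{m_0}$.

Consider the composition
$$
w_\infty:\cF[m_0]\to\cU[m_0]\xrightarrow{(L\Theta)^{-1}}\tau_{\ge m_0}\cU\to\cU .
$$
Then $w_\infty\Theta$ is the natural map $\cF\tr{m_0}\to\cU$. By~\eqref{eq:colim} there are $a>0$ and $w:\cF[m_0]\to\cF^a$ such that $w\Theta$ is the natural map $\cF\tr{m_0}\to\cF\to\cF^a$. Applying $\ph_t$, we see that the natural map $\cF^t\tr m\to\cF^{t+a}$ factors through $\Theta$ for all $t>0$ and $m_0\le m\le\infty$.

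Let $z\in S^t_j$ vanish in $S_j$. If $j\ge\alpha t+C$, the lift $\tilde z$ from part (a) shows that $z$ vanishes in $S^{t+a}_j$. If $j<\alpha t-n$, lift $z$ to $H_j\Tr\cF^t\tr\infty$. Corollary~\ref{cor:key}(b) then gives the same conclusion. The remaining degrees fall under the second case once $t$ is increased by $(C+n)/\alpha$. So we may take $B=a+(C+n)/\alpha$.
\end{proof}

\section{Resonance for finite quotients}\label{sec:quot}

Let $\pi:M\to\bar M$ be a finite covering with $M$ being $\K$-monogenic. Let $\bar V\subset T^*\bar M$ be fiberwise starshaped, with preimage $V$. We define $\bar\cF$, $\bar\cU$, $\bar S^t_*$ and $\bar S_*$ as in~\S\ref{sec:sheaves}.

For a Finsler metric, $\bar S^t_*$ is the homology of all loops of length $<t$ in $\bar M$, contractible or not, with constant coefficients. If $\bar M$ is nonorientable, then $K_\delta$ carries a factor of the orientation sheaf, and this is exactly the factor required by Poincar\'e duality in the proof of Proposition~\ref{prop:comparison}(a). For orientable $\bar M$, Proposition~\ref{prop:comparison}(b) holds unchanged. For nonorientable $\bar M$ and general $\bar V$, Theorems A and B are to be read with $\bar S^t_*$ as the definition of filtered symplectic homology.

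\begin{theorem}\label{thm:quot}
Theorem~\ref{thm:main} holds for $\bar V$, with the same constants $\alpha$ and $C$ as for $V$.
\end{theorem}

\begin{proof}
The functor $\pi_*$ is exact, and it commutes with $\ph_t$ by the uniqueness in (Q1). Hence it commutes with $L$ and $\tr m$. The slice of $\bar\cF^t\tr m$ at $\pi(p)$ is therefore $\pi_*\ph_tF_p\tr m$.

The complex $\Delta^*\tau_{<N}\bar\cU$ splits according to the components of the loop space of $\bar M$. The summand of contractible loops has homology sheaves of rank one in degrees $0$ and $i-1$. Call the second one $\chi$. Project to this summand and argue as in Lemma~\ref{lem:theta}, using $H^{N+1}(\bar M;\chi)=0$. We obtain
$$
\bar\theta:\bar\cF\tr N\to\bar\cF\otimes\chi\,[N],
$$
where $\chi$ is pulled back from the second factor.

By~\eqref{eq:dual}, the slice of $\bar\theta$ at $\pi(p)$ is a functional on the sum of the lines $H_{N-n}(F_p\tr N|_q)$, where $q$ runs over the fiber of $\pi$ through $p$. By construction it is nonzero exactly on the line with $q=p$. So it is a nonzero multiple of $\pi_*\theta_p$. It follows that $\bar\theta$ is an $L$-equivalence and satisfies Proposition~\ref{prop:key}.

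Tensoring with a rank one local system from the second factor leaves slices unchanged and commutes with $\ph_t$, $L$ and $\tr m$. The rest of~\S\ref{sec:res} therefore applies, with the $r$-th kernel in Corollary~\ref{cor:key} tensored by $\chi^{2r}$. In the proof of surjectivity we tensor by $\chi^{2r-2n-2}$ instead, so that the last kernel is untwisted. The map~\eqref{eq:colim} is bijective for twists of $\bar\cF$ by the same noncharacteristic argument as before.
\end{proof}

In particular, Theorems A and B hold for $\R P^n$ and all spherical space forms over every field. (For $\R P^1=S^1$ the universal cover is not closed; as usual we take $n\ge2$.)

\section{Manifolds whose cohomology needs two generators}\label{sec:converse}

The following result, together with Theorem A, proves Theorem C. Critical levels of rational classes do not change under field extensions, so we work over $\Q$.

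\begin{theorem}\label{thm:converse}
Let $M$ be closed and simply connected, and assume that $H^*(M;\Q)$ is not generated by one element. For every $C'>0$ there is a Riemannian metric on $M$ for which no $\alpha>0$ satisfies $|\deg(X)-\alpha\Cr(X)|\le C'$ for all $X\ne0$.
\end{theorem}

The idea is to shrink a subset that carries loop homology classes of arbitrarily high degree but misses one fixed class.

Let $(\wedge W,d)$ be the minimal model of $M$. By~\cite{VS}, the free loop space has the model $\wedge W\otimes\wedge\overline W$ with $d\bar w=-\overline{dw}$, where the bar extends to a derivation of degree $-1$. For $z\in H^*(M)$, the class $\bar z$ is obtained by pulling $z$ back to $S^1\times\Lambda$ and integrating over the circle.

Since $H^*(M)$ is finite dimensional, $W$ has an odd part. Let $D-1$ be its lowest degree. Let $x_1,\dots,x_m$, with $m\ge0$, be the generators of smaller degree. They are even and closed. Put $R=\Q[x_1,\dots,x_m]$, so that $dW^{D-1}\subset R$. We have $\bar z\ne0$ in cohomology in the following two cases.
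\begin{itemize}
\item $z$ is a closed generator. Then $\bar z$ is nonzero on $\Omega$.
\item $z\in R$ is nonzero and $0<\deg z<D$. Then $\bar z=\sum(\partial z/\partial x_j)\bar x_j$, and the differential vanishes in degrees below that of $\bar z$.
\end{itemize}

\begin{lemma}\label{lem:subset}
There exist a connected compact polyhedron $Y\subset M$, a class $\beta\in\pi_{D-1}(Y)$ that pairs nontrivially with some $v\in W^{D-1}$, and a class $z\in H^{>0}(M)$ with $z|_Y=0$ and $\bar z\ne0$.
\end{lemma}

\begin{proof}
We take $Y=\psi(T)$, where $T$ is a finite complex of dimension $k$ and $\psi:T\to M$ is a PL map in general position with $\psi^*z=0$. The singular set of $\psi$ has dimension at most $2k-n$. So $z|_Y=0$ follows from
\begin{equation}\label{eq:genpos}
\deg z\ge 2k-n+2 .
\end{equation}
Condition~\eqref{eq:genpos} is automatic if $\deg z\ge k$ and $\psi^*$ is nonzero on $H^k(M)$. Indeed, then $k\ne n-1$ because $H^{n-1}(M)=0$, and $k\ne n$ because $\psi^*z=0$. Thus $k\le n-2$.

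\emph{Case 1: $dW^{D-1}=0$.} Let $k=D-1$ and $T=S^k$, and choose $0\ne v\in W^k$.

If $m=0$, there is a further generator $z$, and one of lowest degree is closed. Choose $\psi$ with $\psi^*v\ne0$ and $\psi^*z=0$. Since $\deg z\ge k$, we are done.

If $m\ge1$, choose $\psi$ with $\psi^*v\ne0$ and put $z=x_1$. We check~\eqref{eq:genpos}, using that odd cohomology vanishes below degree $k$. If $n$ is even, the class dual to $v$ has odd degree, so $n\ge2k$. Suppose $n$ is odd. The ring $R$ injects into $H^*(M)$ in degrees $\le D$, and some power of $x_1$ has degree $j$ with $D-\deg x_1<j\le D$. Its dual class has odd degree, so $n\ge k+j\ge2k+2-\deg x_1$.

\emph{Case 2: $dv\ne0$ for some $v\in W^{D-1}$.} Choose a monomial $\mu$ occurring in $dv$. Let $x_1$ be a factor of $\mu$ of least degree, and put $k=D-\deg x_1$. If $\mu$ is a product of two variables of equal degree, a linear change of variables allows us to take $\mu=x_1^2$.

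Let $P$ be a product of spheres, one for each factor of $\mu$ and of the same degree. Let $T\subset P$ be the complement of the top cell and $\beta$ the attaching map of that cell. Then $\dim T=k$. Define $\rho:R\to H^*(P)$ by sending $x_j$ to the sum of the classes of the spheres that belong to factors $x_j$. A monomial has nonzero image exactly if it divides $\mu$. In particular $\rho(dv)\ne0$.

Since $k\le D-2$, the restriction of $\rho$ to $T$ is induced by a map from $T$ to the rationalization of $M$. The image of $\beta$ pairs nontrivially with $v$. Otherwise the resulting map from $T$ to the space with model $R\otimes\wedge v$ would extend over $P$, forcing $\rho(dv)=0$. Replace $T$ by a rationally equivalent finite complex of the same dimension, and $\beta$ by a multiple, so that we have an actual map $\psi:T\to M$ (apply~\cite[Theorem~9.11]{FHT} to the universal cover of the homotopy pullback). The class $\mu/x_1$ shows that $\psi^*$ is nonzero on $H^k(M)$. It remains to find $z$ with $\deg z\ge k$, $\psi^*z=0$ and $\bar z\ne0$.

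If $m=1$, the subalgebra $\wedge(x_1,v)$ has monogenic cohomology, which vanishes in degrees $\ge D$. So there is a further generator, and one of lowest degree can be chosen closed. Its degree exceeds $k$, and we take it as $z$.

If $m\ge2$, it suffices to find a monomial $z$ with $k\le\deg z<D$ that does not divide $\mu$. Exactly one power $x_1^a$ has degree in this range. If it does not divide $\mu$, we are done. Otherwise $\mu=x_1^ax_j$ with $\deg x_j=\deg x_1$. If $j=1$, take $z=x_2x_1^b$ with $b\ge0$ chosen to put the degree in the range. If $j\ne1$, then $a\ge2$ by our choice of $\mu$, and we take $z=x_j^a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $Y'$ be a compact regular neighborhood of $Y$, and fix a metric $g$. For $0<\eps<1$ choose a metric $g_\eps\le g$ that equals $\eps^2g$ on a fixed smaller neighborhood of $Y$ and equals $g$ outside $Y'$. The positive constants $c_1,c_2,c_3$ below are independent of $\eps$.

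The class $z$ is pulled back from the compact polyhedron $M/Y'$. Give this quotient the metric induced by $g$. The projection $M\to M/Y'$ is then $1$-Lipschitz for every $g_\eps$. Sufficiently close maps into a compact polyhedron are homotopic. So for some $c_1>0$, the evaluation map $S^1\times\Lambda^{<c_1}\to M/Y'$ is homotopic to one that is constant along $S^1$. Hence $\bar z$ vanishes on $\Lambda^{<c_1}$. Fix a class $Z$ with $\bar z(Z)\ne0$. Then $\Cr(Z)\ge c_1$ for all $\eps$.

Choose the base point in $Y$. Let $u_j\in H_*\Omega$ be spherical classes dual to the $x_j$, and let $\hat\beta\in H_{D-2}\Omega$ be the class defined by $\beta$. Let $X_a\in H_*\Lambda$ be the image of the Pontryagin product $u_1\cdots u_m\hat\beta^{\,a}$. As in~\cite{VS}, the element $\bar x_1\cdots\bar x_m\bar v^{\,a}$ is closed, since $d\bar v$ lies in the ideal of the odd elements $\bar x_j$. Its value on $X_a$ is $\pm a!\,\langle v,\beta\rangle^a\ne0$. Thus $X_a\ne0$, and
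$$
\deg(X_a)\ge a(D-2),\qquad\Cr(X_a)\le c_2+c_3\eps a .
$$

Suppose the inequality of the theorem holds for $g_\eps$ and some $\alpha$. Letting $a\to\infty$ gives $\alpha\ge(D-2)/(c_3\eps)$. The class $Z$ gives $\alpha\le(C'+\deg Z)/c_1$. For small $\eps$ these bounds contradict each other.
\end{proof}

\section{Density theorem}\label{sec:density}

For a closed Reeb orbit $\gamma$, write $\ell(\gamma)$ for its action and $\hat i(\gamma)$ for its average index. For $0<\eps<\alpha$, let $\cS_\eps$ be the set of simple closed orbits with $|\hat i(\gamma)/\ell(\gamma)-\alpha|<\eps$.

\begin{corollary}
Let $M$ be a simply connected CROSS, $\K$ any field, and $V\subset T^*M$ fiberwise starshaped. Then
$$
\sum_{\gamma\in\cS_\eps}\frac1{\hat i(\gamma)}\ge\frac1{n+i-2}.
$$
If all closed orbits are nondegenerate, the numerator on the right can be replaced by $d$, and by $d+1$ if the Euler characteristic of $M$ vanishes in $\K$.
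\end{corollary}

\begin{proof}
By~\cite[Lemma~7.2]{COS}, resonance implies that the sum is at least the upper limit, as $m\to\infty$, of $1/m$ times the number of distinct critical levels of classes of degree $\le m$. Over every field there is a cohomology class whose $k$-th Goresky--Hingston power is nonzero of degree $kN-n+1$ for all $k\ge1$, and the levels of these powers increase strictly; see~\cite[\S14]{GH} and~\cite[\S4.4, \S7]{COS}. So the first bound follows from Theorem A.

In the nondegenerate case, each closed orbit $\delta$ contributes two generators to the Floer complex, in degrees within $n$ of $\hat i(\delta)$. By Theorem~\ref{thm:main}(a), $\dim H_j\Lambda$ is at most the number of generators of degree $j$ with $|\alpha\ell(\delta)-j|\le C$. For large $j$, each such $\delta$ is an iterate of an orbit in $\cS_\eps$. Hence
$$
\sum_{j\le m}\dim H_j\Lambda\le 2(m+n)\sum_{\gamma\in\cS_\eps}\frac1{\hat i(\gamma)}+O(1).
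$$
The energy functional of the symmetric metric is perfect~\cite{Zi}, so the left side is asymptotic to $\frac mN\dim H_*(S^*M;\K)$. By the Gysin sequence, this dimension is $2(d+1)$ if the Euler characteristic vanishes in $\K$, and $2d$ otherwise.
\end{proof}

\appendix

\section{Comparison with symplectic homology}\label{app}

We complete the proof of Proposition~\ref{prop:comparison}(b) for a closed oriented manifold $M$. Let $\tau$ be the cotangent coordinate of the factor $\R$ in $M\times\R$, and let $\star$ denote composition of kernels combined with convolution along $\R$. The Tamarkin category $\cT\subset\D(M\times\R)$ consists of the objects $G$ with $G\star\K_{[0,\infty)}\cong G$. These are exactly the objects left orthogonal to all sheaves microsupported in $\{\tau\le0\}$; see~\cite{GS}. Let $\cT'\subset\cT$ consist of the objects microsupported in $\{\tau\le H\}$.

The \emph{microlocal projector} $P\in\D(M\times M\times\R)$ of the interior of $V$ is characterized by a triangle
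$$
P\to\K_{\Delta\times[0,\infty)}\to Q
$$
such that, for all $G\in\cT$, the object $Q\star G$ lies in $\cT'$ and $P\star G$ is left orthogonal to $\cT'$. Kuo, Shende and Zhang~\cite[Theorem~1.2 and the formulas preceding it]{KSZ} identify filtered symplectic homology in terms of $P$. In our grading, their result is that for $t>0$ outside the spectrum, and compatibly with increasing $t$,
\begin{equation}\label{eq:KSZ}
SH^{<t}_j(V)\cong\Hom\bigl(P,\K_{\Delta\times[t,\infty)}[n-j]\bigr).
\end{equation}
The signs on the left are those for which Viterbo's theorem gives loop homology with constant coefficients. This is the twist by the local system $\eta$ in~\cite[\S6]{COS}, which is trivial if $M$ is spin or $\K$ has characteristic $2$.

Let $K^-\in\D(M\times M\times\R)$ be the sheaf from (Q1) with time reversed, so that its restriction at time $s$ is $K_{-s}$. The next lemma follows the method of Chiu~\cite{Chiu}. For Riemannian disk bundles the projector is computed in~\cite{Zh}.

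\begin{lemma}
We have $P\cong K^-_{\{s\ge0\}}$.
\end{lemma}

\begin{proof}
Put $P'=K^-_{\{s\ge0\}}$. It is supported in $\{s\ge0\}$ and microsupported in $\{\tau\ge0\}$, so $P'\star\K_{[0,\infty)}\cong P'$. Convolving the triangle $P'\to\K_{\Delta\times\{0\}}\to K^-_{\{s>0\}}[1]$ with $\K_{[0,\infty)}$ thus gives a triangle $P'\to\K_{\Delta\times[0,\infty)}\to Q'$.

For $G\in\cT$, let $G^\pm\in\D(M\times\R\times\R_s)$ be the family whose member at $s$ is $\ph_{\pm s}G$ translated by $\mp s$ along $\R$. Let $\sigma$ be the coordinate dual to $s$. By (Q1), $\sigma=\pm(\tau-H)$ on the microsupport of $G^\pm$. If $\mathrm{pr}$ is the projection along $s$, then
$$
P'\star G=\mathrm{pr}_!\,G^-_{\{s\ge0\}},\qquad Q'\star G=\mathrm{pr}_!\,G^-_{\{s>0\}}[1].
$$
On the microsupport of $G^-_{\{s>0\}}$ we have $\sigma\le H-\tau$. The estimate for direct images along a vector space~\cite{GS} then gives $\tau\le H$ on the microsupport of $Q'\star G$. So $Q'\star G\in\cT'$.

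Now let $G_1\in\cT'$. Adjunction, followed by the inverse of the equivalence defining $G^-$, gives
$$
\Hom(P'\star G,G_1)=\Hom(G\boxtimes\K_{[0,\infty)},G_1^+[1]).
$$
The flow preserves $H$, so $\sigma=\tau-H\le0$ on the microsupport of $G_1^+$. Hence the right side vanishes, by the orthogonality recalled above applied in the variable $s$.
\end{proof}

The sheaf $\K_{\Delta\times(t,\infty)}$ is microsupported in $\{\tau\le0\}$, so we may replace $[t,\infty)$ by $\{t\}$ in~\eqref{eq:KSZ}. By the lemma and (Q1),
$$
SH^{<t}_j(V)\cong\Hom(K_{-t},\K_\Delta[n-j])\cong\Hom(\cF[j-n],\cF^t).
$$
Under these isomorphisms, the maps that increase $t$ become the continuation maps. This proves Proposition~\ref{prop:comparison}(b).

\end{document}
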